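\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Level repulsion of quasilocal harmonic modes and the Ioffe-Regel limit for the boson peak}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider quasilocal oscillators placed at random in three dimensions and coupled by the elastic $1/r^3$ interaction with independent Gaussian angular factors. We prove, with no mean-field or weak-coupling approximation, that their density of states never exceeds $C(M\rho v^2/\Lambda^2)\omega$. The constant $C$ depends neither on the concentration nor on the bare spectrum. Hence the golden-rule mean free path of sound is at least a fixed fraction of the wavelength, and the boson peak frequency $\omega_b$ is at most a fixed multiple of the Ioffe-Regel frequency $\omega_d$. For strong coupling we find the whole density of states up to constant factors. A narrow band of oscillators gives $\omega_b/\omega_d\to1$. A broad rising band gives the linear law, which however extends down to zero frequency.
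\end{abstract}
\maketitle

The boson peak, a maximum of the reduced vibrational density of states (DOS) $g(\omega)/\omega^2$, is found in nearly all glasses, and its nature is still disputed~\cite{LB,RS}. One of the firmest clues is that its frequency $\omega_b$ lies close to the Ioffe-Regel frequency $\omega_d$, where the mean free path $l$ of sound falls to the wavelength. Parshin and Laermans~\cite{PL} found $\omega_b=(1.5\pm0.1)\omega_d$ for several glasses. Related correlations were later seen in x-ray scattering~\cite{Ruffle} and, for transverse sound, in simulations~\cite{ST}.

The explanation offered in~\cite{PL}, following~\cite{GPP}, starts from quasilocal oscillators of mass $M$ coupled to the strain by a term $\Lambda x\varepsilon$~\cite{BGGP}. They interact as elastic dipoles. An order-of-magnitude estimate for resonant pairs suggests that level repulsion limits their DOS to $(M\rho v^2/\Lambda^2)\omega$, where $\rho$ is the mass density and $v$ the sound velocity. This is just the DOS at which $l$ is comparable with the wavelength. Similar estimates are known for two-level systems~\cite{YL} and for resonances in dipolar systems~\cite{Lev}.

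Later theories relate $\omega_b$ to $\omega_d$ in the self-consistent Born approximation~\cite{SRS} or in a random matrix approach~\cite{CB}. Weakly interacting oscillators were studied by cluster arguments and numerically~\cite{GPS,PSG}, and also in mean field~\cite{RUZ}. To our knowledge the limiting DOS itself has never been derived in a three-dimensional model. The standard rigorous bounds on a DOS, due to Wegner~\cite{W} and to Aizenman {\it et al.}~\cite{APSSS}, do not give it. They use noise on the diagonal of the matrix, which the interaction does not supply, and they grow with the number of sites.

In this paper we prove that the limit holds for every bare spectrum and every concentration, and that it is reached at strong coupling. This settles which part of the relation between $\omega_b$ and $\omega_d$ is enforced by the interaction. We first describe the model and the result, then draw the consequences, and then give the proof.

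As in~\cite{GPS,PSG}, the dependence of the interaction on the orientations is represented by random factors. The oscillators occupy Poisson points of concentration $n>0$ in a cube of volume $V$. Their bare frequencies $\omega_k$ are independent, with an arbitrary distribution $g(\omega)/n$ of bounded support. Delta functions are allowed. The dynamical matrix is
\begin{equation}
H_{kk}=\omega_k^2,\qquad
H_{kl}=\frac{J\gamma_{kl}}{\sqrt{\zeta_k\zeta_l}\,r_{kl}^3},\qquad
J=\frac{\Lambda^2}{M\rho v^2}.
\label{H}
\end{equation}
The $\gamma_{kl}=\gamma_{lk}$ are independent standard Gaussian numbers. The coupling constants are $\Lambda_k=\pm\Lambda/\sqrt{\zeta_k}$, with independent equiprobable signs that are absorbed in $\gamma_{kl}$. The $\zeta_k$ are independent and have a common bounded probability density on $[1,2]$, which may be narrow. Below, $C$ and $c$ denote positive constants that depend only on the bound for this density. They may change from line to line.

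For real $E$ let $\nu(dy)$ be the concentration of oscillators with detuning $y=\omega_k^2-E$ in $dy$, and let $n_\mu$ be the concentration of those with $|y|<\mu$. Define $\Gamma=\Gamma(E)>0$ as the unique root of
\begin{equation}
J\int\frac{\nu(dy)}{\sqrt{\Gamma(\Gamma+|y|)}}=1 .
\label{Gam}
\end{equation}
Clearly $\Gamma\le nJ$. This scale is suggested by the Holtsmark calculation of~\cite{GPS,PSG} and by the theory of L\'evy matrices~\cite{CiB}.

Our main result is the following. {\it Every limit, as $V\to\infty$, of the mean eigenvalue distribution of $H$ per unit volume has a density $P(E)$. For almost every $E$ and every $\mu\ge\Gamma(E)$,}
\begin{equation}
cJ\Big(\frac{n_\mu}{\mu}\Big)^2\le P(E)\le
C\!\int\!\frac{\Gamma^{1/2}\,\nu(dy)}{(\Gamma+|y|)^{3/2}}\le\frac CJ .
\label{main}
\end{equation}
The last inequality is immediate from (\ref{Gam}). The DOS of the interacting oscillators is $\tilde g(\omega)=2\omega P(\omega^2)$. Statements about its values and maxima are understood up to sets of zero measure.

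For independent oscillators the golden rule gives $l^{-1}=\pi Jg(\omega)/2v$~\cite{PL}. We define $l$ by the same rule applied to the exact eigenvectors $\psi$ of $H$. Averaging over the signs of $\Lambda_k$ replaces $\Lambda^2$ by $\sum_k\Lambda_k^2\psi_k^2$, which lies between $\Lambda^2/2$ and $\Lambda^2$. The ratio of the wavelength to $l$ therefore lies between $\eta/2$ and $\eta$, where
\begin{equation}
\eta(\omega)=\pi^2J\,\frac{\tilde g(\omega)}{\omega}\le C_0 .
\label{eta}
\end{equation}
The inequality, with $C_0=2\pi^2C$, is (\ref{main}). No choice of the bare spectrum can make $l$ shorter than a fixed fraction of the wavelength.

Let $\omega_d$ be the lowest frequency at which $\eta$ reaches a fixed threshold $\eta_0$. The reduced DOS is proportional to $\eta/\omega$, so beyond $(C_0/\eta_0)\omega_d$ it is smaller than at $\omega_d$. Its highest maximum, in any range containing $\omega_d$, thus obeys
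\begin{equation}
\omega_b\le(C_0/\eta_0)\,\omega_d .
\label{bp}
\end{equation}
If the reduced DOS rises throughout this range up to $\omega_d$, then also $\omega_b\ge\omega_d$. In the data analysis of~\cite{PL} the crossover is instead extrapolated from a law $A\omega^4$, that is, $\pi^2JA\omega_d^3=1$. If the peak reaches a fraction $f$ of this law, (\ref{eta}) gives $\omega_b\le(C_0/f)^{1/3}\omega_d$.

At strong coupling the two sides of (\ref{main}) meet. Suppose that all $\omega_k^2$ lie within $\kappa nJ$ of some $\omega_0^2$. Then
\begin{equation}
\tilde g(\omega)\asymp\frac{M\rho v^2}{\Lambda^2}\,
\frac{\omega}{1+(\omega^2-\omega_0^2)^2/(nJ)^2},
\label{lor}
\end{equation}
where $\asymp$ means that the ratio of the two sides lies between positive constants, which now also depend on $\kappa$. For the lower bound put $d=|\omega^2-\omega_0^2|$ and $\mu=(\kappa+1)nJ+d$, so that $n_\mu=n$. For the upper bound use $P\le C/J$. When $d\ge2\kappa nJ$ we also have $|y|\ge d/2$, hence $\Gamma^{1/2}\le nJ(2/d)^{1/2}$ and $P\le Cn^2J/d^2$.

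Consider first a narrow band, $x_0=nJ/\omega_0^2\ll1$, with $\kappa$ fixed. By (\ref{lor}), $\eta\asymp1$ at $\omega_0$, and $\eta\asymp x_0^2$ for $\omega^2<\omega_0^2/2$. Exclude the frequencies below a large constant times $x_0^2\omega_0$, where this weak tail dominates $\eta/\omega$. The highest maximum then has $\omega_b^2=\omega_0^2+O(nJ)$. For any fixed threshold $\eta_0$ below the lower bound on $\eta(\omega_0)$, the same estimate holds for $\omega_d^2$. Therefore
\begin{equation}
\omega_b/\omega_d=1+O(x_0),\qquad l(\omega_b)\asymp v/\omega_b .
\label{narrow}
\end{equation}
The damping at the peak is of Ioffe-Regel strength however small $n$ and $\Lambda$ are.

Consider next the spectra treated in~\cite{PL}, for which $g(\omega)/\omega^2$ is nondecreasing up to a cutoff $\omega_m$. Let the bare crossover $\omega_1$, given by $\pi^2Jg(\omega_1)=\omega_1$, be at most $\omega_m/2$. Then $nJ\ge(\omega_m^3-\omega_1^3)/3\pi^2\omega_1\ge\omega_m^2/17$. Equation (\ref{lor}) applies with $\omega_0=0$ and $\kappa=17$, and gives
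\begin{equation}
\tilde g(\omega)\asymp\frac{M\rho v^2}{\Lambda^2}\,\omega,
\qquad 0<\omega\le\omega_m .
\label{lin}
\end{equation}
This proves the linear law for the whole class. But the law continues below $\omega_1$, where the resonant-pair estimate leaves the spectrum unchanged. In this model the harmonic interaction produces the right wing of the peak and not the left one.

We now prove (\ref{main}) in seven steps. The idea is that an oscillator can keep a sharp level only if its neighbors are pushed out of resonance by something that it does not feel itself. This requires a resonance among remote or strongly detuned oscillators. The probability of that is controlled by the very DOS we want to bound, and a closed inequality results.

(i) Fix $E$. Measure squared frequencies in units of $\Gamma$ and volumes in units of $J/\Gamma$. With $w=(1+|y|)^{-1/2}$, Eq.~(\ref{Gam}) becomes $\int w\,\nu(dy)=1$. Write $dz=d^3r\,\nu(dy)$, and let $N(Y)$ be the number of negative eigenvalues of a symmetric matrix $Y$.

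Let $L^0(E)$ have off-diagonal elements $\gamma_{kl}/r_{kl}^3$ and diagonal elements $\zeta_ky_k+u_k$. The auxiliary numbers $u_k$ are independent and uniform on $[-\delta,\delta]$, with $\delta<1$. Without them $L^0$ is congruent to $H-E$, and $N(L^0)$ counts the levels below $E$. Since $\zeta_k\ge1$, they displace this counting function by at most $\delta$. They also make all principal submatrices invertible with probability one.

It suffices to bound the mean of $N(L^0(E+\Delta))-N(L^0(E))$ for $\Delta\ll\delta$ and $V\ge V_0(\delta)$, with constants independent of $\delta$. Indeed, $\Gamma(E)$ is positive and continuous. We may therefore sum over adjacent intervals, and let $V\to\infty$ and then $\delta\to0$.

We rescale $L^0(E)$ by the weights $w_k$ and allow extra diagonal shifts:
\begin{equation}
\begin{gathered}
L_{kk}=w_k^2(\zeta_ky_k+u_k)+h_k,\\
L_{kl}=\gamma_{kl}D_{kl},\qquad D_{kl}=w_kw_l/r_{kl}^3 .
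\end{gathered}
\end{equation}
The $h_k$ may be any measurable functions of all positions and detunings, but may not depend on $\gamma$, $\zeta$ or $u$. We put $G=L^{-1}$ and use four standard facts.

(a) The Mecke formula~\cite{LP}. The mean of a sum over ordered tuples of distinct sites equals the integral over $dz_1\cdots dz_j$ of the mean summand, computed with the sites $z_1,\dots,z_j$ added to the Poisson configuration.

(b) For a fixed site $a$, the numbers $w_k/r_{ak}^3$ form a Poisson process on the half-line with intensity at most $(4\pi/3)\,ds/s^2$. This follows from $\int w\,\nu(dy)=1$, and holds for the $D_{ak}$ too. For $B\ge1$, the $j$th cumulant of $\sum_k\min(D_{ak},B)^2$ is then at most $CB^{2j}$, and its $m$th moment is at most $C_mB^{2m}$.

(c) For a symmetric matrix, $N$ is the sum of its values for an invertible principal block and for the Schur complement of that block~\cite{Hay}. Put $\Phi_k=1/G_{kk}$. It follows that lowering $L_{kk}$ by $\Delta$ raises $N(L)$ by one if $0\le\Phi_k<\Delta$, and otherwise leaves it unchanged.

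(d) Let $\gamma,\gamma'$ be standard Gaussian vectors, equal or independent. Then $\langle|\gamma^TY\gamma'|^m\rangle\le C_m\|Y\|_1^m$, where $\|Y\|_1$ is the sum of the singular values. This follows from the singular value decomposition and Minkowski's inequality.

For $\sigma\le1/8$ let $K(\sigma)$ be the smallest number, not less than 1, such that
\begin{equation}
\Pr(|\Phi_0|\le\Delta)\le K(\sigma)\,\Delta\,w_0^{1/2}
\label{K}
\end{equation}
for every added site $0$ with detuning in the support of $\nu$, every $\Delta\le1/8$, and all shifts with $|h_k|\le\sigma$. It is finite, because $\Phi_0$ contains the term $w_0^2u_0$ and $w$ is bounded below. Our aim is to show that $K(1/16)\le C$. In steps (ii)--(iv) we take $|h_k|\le\sigma$, $0<\beta\le1/16$ and $\sigma+\beta\le1/8$, and write $K'=K(\sigma+\beta)$. We also fix $\alpha=10^{-3}$ and $p=1-\alpha$.

(ii) Let $U$ be diagonal, with $U_k\ge0$ a fixed function of the position and detuning of site $k$. We claim that for every $X>0$
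\begin{multline}
\Pr(\|UGU\|_1>2X)\le\Pr\Big(\sum_kU_k^2>\beta X/2\Big)\\
+CK'X^{-p}\int_{U^2\le\beta X}U^{2p}w^{1/2}dz .
\label{tr}
\end{multline}

Let $U_\tau$ be $U$ with the entries $U_k^2>\beta\tau$ set to zero. Let $q(\tau)$ be the number of singular values of $U_\tau GU_\tau$ above $\tau$. Apply (c) in both orders to the block matrices with diagonal blocks $L$ and $\pm\tau$ and off-diagonal block $U_\tau$. This gives the Birman-Schwinger inequality
\[
q(\tau)\le N(L-U_\tau^2/\tau)-N(L+U_\tau^2/\tau).
\]
Pass from the second matrix to the first one site at a time, in the order of the first coordinate. All intermediate shifts are bounded by $\sigma+\beta$, and each step is at most $2\beta\le1/8$. So (a), (c) and (\ref{K}) give
\[
\langle q(\tau)\rangle\le\frac{2K'}{\tau}\int_{U^2\le\beta\tau}U^2w^{1/2}dz .
\]

The rank of $UGU-U_\tau GU_\tau$ is at most twice the number of sites with $U_k^2>\beta\tau$. If $\sum_kU_k^2\le\beta X/2$ and $q(X)=0$, then $UGU$ has no singular value above $X$, and
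\[
\|UGU\|_1\le\frac2\beta\sum_kU_k^2+\int_0^X\!q\,d\tau\le X+\int_0^X\!q\,d\tau .
\]
By Markov's inequality, the probability that $q(X)>0$ or $\int_0^Xq\,d\tau>X$ is at most
\[
2K'\int_{U^2\le\beta X}\frac{U^2}{X}\Big(1+\ln\frac{\beta X}{U^2}\Big)w^{1/2}dz .
\]
Since $\xi(1-\ln\xi)\le\xi^p/\alpha$ for $0<\xi\le1$, this proves (\ref{tr}).

(iii) For added sites $a,a'$, possibly equal, define the self-energy
\[
\Sigma_{aa'}=\sum_{k,l}\frac{\gamma_{ak}w_k}{r_{ak}^3}\,G_{kl}\,
\frac{w_l\gamma_{la'}}{r_{a'l}^3},
\]
where $G$ refers to the Poisson sites only. Take $U_k=w_k\max(r_{ak}^{-3},r_{a'k}^{-3})$. By (b), the first term of (\ref{tr}) is at most $\langle\sum_k\min(1,2U_k^2/\beta X)\rangle\le C(\beta X)^{-1/2}$, and the integral is at most $C(\beta X)^{p-1/2}$. Using (d) with $m=1$ we obtain
\begin{multline}
\Pr(|\Sigma_{aa'}|>X)\le\langle\min(1,C\|UGU\|_1/X)\rangle\\
\le CK'(\beta X)^{-1/2}.
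\label{tail}
\end{multline}

For one added site, $\Phi_0=w_0^2(\zeta_0y_0+u_0-\Sigma_{00})+h_0$. Suppose first that $|y_0|\ge3$. Then $|\Phi_0|\le1/8$ forces $|\Sigma_{00}|\ge1/(4w_0^2)$. Moreover $\Sigma_{00}$ is independent of $\zeta_0$, and $w_0^2|y_0|\ge3/4$. Integration over $\zeta_0$ gives
\begin{equation}
\Pr(|\Phi_0|\le\Delta)\le C\Delta\min(1,K'\beta^{-1/2}w_0).
\label{stiff}
\end{equation}

Suppose now that $|y_0|<3$, so that $w_0>1/2$. Let $D$ be diagonal with $D_k=w_k/r_{0k}^3$. Then $\Sigma_{00}$ is a Gaussian quadratic form with matrix $DGD$. Let $s_3$ be the third largest singular value of this matrix, or zero if there are fewer than three sites. The characteristic function of the form at $\tau$ is bounded by $(1+4s_3^2\tau^2)^{-3/4}$, so its density is at most $C/s_3$. The density of $u_0$ is $1/2\delta$. Hence
\begin{equation}
\Pr(|\Phi_0|\le\Delta)\le C\Delta\,\langle\min(1/\delta,1/s_3)\rangle .
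\label{soft}
\end{equation}

(iv) The central estimate is
\begin{equation}
\Pr(s_3\le t)\le C\beta^{-2}K't^{1.05},\qquad\delta\le t\le1 .
\label{small}
\end{equation}
What matters is that the exponent exceeds 1. We may assume that $t$ is below a small absolute constant.

Call a site $a$ a neighbor if $t^\alpha\le D_a\le1$. Then $w_a\le r_{0a}^3\le t^{-\alpha}$. Call it isolated if $D_{ak}\le t^{-2\alpha}$ for all other Poisson sites $k$. Draw from site $0$ a fixed number $2+2/\alpha$ of congruent cones, which remain disjoint when their opening is doubled. For $V\ge V_0(\delta)$ they can be placed, up to the length $2\delta^{-\alpha/3}$, inside the cube.

The number of neighbors in a cone is Poisson with mean $c(t^{-\alpha}-1)$. By (a) and (b), the mean number of non-isolated ones is at most $Ct^{-\alpha}t^{2\alpha}$. So a cone lacks an isolated neighbor with probability at most $Ct^\alpha$. A site that spoils the isolation of $a$ has $r_{ak}^3<t^{2\alpha}r_{0a}^3$ and lies in the doubled cone. Different cones are therefore independent, and three isolated neighbors exist except with probability $Ct^2$.

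The mean number of triples of neighbors is at most $Ct^{-3\alpha}$. By (a), it remains to add a fixed triple $I$ of neighbors to the Poisson configuration and to bound the probability that they are isolated while $s_3\le t$. Let $L_I$ be the block of $L$ on $I$. Let $Z$ be the block with elements $L_{ka}$, where $k\notin I$ and $a\in I$. Let $G'$ be the inverse of the remaining block. For $k\notin I$ put
\[
Q_k=\min\big(\max_{a\in I}D_{ak},\,t^{-2\alpha}\big).
\]
Isolation means that $D_{ak}\le Q_k$ and that $D_{aa'}\le t^{-2\alpha}$ within $I$.

Some nonzero vector supported on $I$ is orthogonal to the two leading eigenvectors of $DGD$. Multiplying it by $D$ and normalizing, we get a unit vector $\varphi$ on $I$ such that $\psi=G\varphi$ obeys
\[
\|D\psi\|\le t\|D^{-1}\varphi\|\le t^{1-\alpha}.
\]
Let $F$ be the set of sites with $D_k<t^{1/2}$, and $\Pi_F$ the projector on it. The part $\psi_I$ of $\psi$ on $I$ has norm at most $t^{1-2\alpha}$. The part outside $I\cup F$ has norm at most $t^{1/2-\alpha}$. The equation $L\psi=\varphi$ says that the part $\chi$ outside $I$ equals $-G'Z\psi_I$, and that $\varphi=L_I\psi_I+Z^T\chi$. Splitting $\chi$ into its parts on and off $F$, we find
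\begin{multline}
1\le t^{1-2\alpha}\|L_I\|+t^{1/2-\alpha}\|Z\|\\
+t^{1-2\alpha}\|Z^T\Pi_FG'Z\| .
\label{three}
\end{multline}
By isolation and (b), the $m$th moments of $\|L_I\|$ and $\|Z\|$ are at most $C_mt^{-2\alpha m}$. Except with probability $Ct^2$, the first two terms are thus below $1/3$. Some element of the $3\times3$ matrix $Z^T\Pi_FG'Z$ must then exceed $t^{-1+2\alpha}/9$ in modulus.

Put $U=t^{-1/32}Q$ on $F$ and $U=t^{1/32}Q$ off $F$. Then $Q\Pi_FG'Q$ equals $\Pi_FUG'U$ times a diagonal contraction. So every element of $Z^T\Pi_FG'Z$ has the form $\gamma^TY\gamma'$, with $Y$ independent of $\gamma,\gamma'$ and $\|Y\|_1\le\|UG'U\|_1$. Apply (d) with $m=2/\alpha$. Except with a further probability $Ct^2$, we must have
\begin{equation}
\|UG'U\|_1>2X,\qquad X=t^{-1+3\alpha}.
\label{big}
\end{equation}

We estimate the probability of (\ref{big}) by (\ref{tr}), which applies because $G'$ belongs to the Poisson sites alone. By (b), the second moment of $\sum_kU_k^2$ is at most $Ct^{-1/8-8\alpha}$. The first term of (\ref{tr}) is therefore at most $C\beta^{-2}t^{1.8}$.

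For the second term, (b) gives $\int Q^{2p}dz\le Ct^{-2\alpha}$. On $F$ there is an additional gain. If $w_k\le t^{1/4}$, the factor $w_k^{1/2}$ is at most $t^{1/8}$. If $w_k>t^{1/4}$, then $r_{0k}^3>t^{-1/4}\ge8r_{0a}^3$ for each $a\in I$. Hence $r_{ak}\ge r_{0k}/2$ and $Q_k\le8D_k<8t^{1/2}$. By (b), such sites contribute at most $Ct^{p-1/2}$ to $\int Q^{2p}dz$. Altogether $\int_FQ^{2p}w^{1/2}dz\le Ct^{1/8-2\alpha}$, and
\[
\int U^{2p}w^{1/2}dz\le C\big(t^{1/16-2\alpha}+t^{p/16-2\alpha}\big)\le Ct^{1/16-3\alpha}.
\]
Since $X^{-p}\le t^{1-4\alpha}$, the second term of (\ref{tr}) is at most $CK't^{17/16-7\alpha}$. We multiply by the number of triples, $Ct^{-3\alpha}$. As $17/16-10\alpha>1.05$, this proves (\ref{small}).

(v) Let $\theta=0.99$ and use $\min(1,\xi)\le\xi^\theta$. Because $1.05\,\theta>1$, Eq.~(\ref{small}) gives
\begin{multline*}
\langle\min(1/\delta,1/s_3)\rangle\le1+\int_\delta^1\Pr(s_3\le t)\frac{dt}{t^2}\\
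\le C(\beta^{-2}K')^\theta .
\end{multline*}
The right side of (\ref{stiff}) is likewise at most $C\Delta(\beta^{-2}K')^\theta w_0^{1/2}$. Together with (\ref{soft}) this yields the closed inequality
\begin{equation}
K(\sigma)\le C\big[\beta^{-2}K(\sigma+\beta)\big]^\theta .
\end{equation}
Iterate it from $\sigma=1/16$ with $\beta_j=2^{-j-4}$, $j=1,2,\dots$. The argument of $K$ stays below $1/8$, and $\theta^j\ln K(1/8)\to0$. Therefore
\[
\ln K(1/16)\le\sum_{j\ge1}\theta^{j-1}\big[\ln C+2(j+4)\ln2\big].
\]
This constant is independent of $\delta$, $V$, $E$ and $\nu$. Now take $\sigma=\beta=1/32$ in (\ref{K}), (\ref{tail}) and (\ref{stiff}). For all shifts with $|h_k|\le1/32$,
\begin{equation}
\begin{gathered}
\Pr(|\Phi_0|\le\Delta)\le C\Delta w_0,\\
\Pr(|\Sigma_{aa'}|>X)\le CX^{-1/2}.
\end{gathered}
\label{fin}
\end{equation}

(vi) Raising $E$ by $\Delta$ lowers each diagonal element of $L^0$ by at most $2\Delta$. In the rescaled matrix this is a shift by at most $2\Delta w_k^2$. Make these shifts one site at a time. By (a), (c) and (\ref{fin}), the mean increase of $N$ is at most $CV\Delta\int w^3\nu(dy)$. In the original units this is the upper bound in (\ref{main}).

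(vii) For the lower bound let $\mu\ge1$, and call a site marked if $|y|<\mu$. The marked sites have concentration $n_\mu\le(1+\mu)^{1/2}$. Put $R=C_1\mu$ with $C_1$ large, and pack the cube with cubic cells of diameter $R^{-1/3}$. Lower the diagonal elements of $L^0$ at the marked sites by $\Delta$, one cell after another. No step decreases $N$. Since $\zeta_k\ge1$, the total increase is at most that caused by raising $E$ by $\Delta$.

In a given cell we count only configurations with exactly two marked sites. Following (a), add two independent marked sites $1,2$, uniformly distributed in the cell. The Schur complement of the Poisson block is a $2\times2$ matrix with elements
\[
d_a=\zeta_ay_a+u_a-\Sigma_{aa},\qquad d_{12}=\gamma_{12}/r_{12}^3-\Sigma_{12}.
\]
Given the Poisson block, $d_1$ and $d_2$ are independent and identically distributed. They have the same sign with probability at least $1/2$.

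We discard the cases in which the cell holds another marked site, or one of $|d_1|,|d_2|,|\Sigma_{12}|$ exceeds $R$, or $r_{12}^{-3}>C_2R$, or $\min(|d_1|,|d_2|)<\Delta$. By (\ref{fin}), their total probability is below $1/4$ if $C_1,C_2$ are large and $\Delta\ll\delta$. None of these conditions involves $\gamma_{12}$. In the remaining cases $R\le r_{12}^{-3}\le C_2R$, so $d_{12}$ has conditional density at least $c/R$ on $[0,2R]$.

As $d_{12}$ runs through this interval, the eigenvalue
\[
\tfrac12(d_1+d_2)-\operatorname{sgn}(d_1)\sqrt{\tfrac14(d_1-d_2)^2+d_{12}^2}
\]
passes through all of $[0,\Delta)$, with a slope of modulus at most 1. It therefore lies in $[0,\Delta)$ with conditional probability at least $c\Delta/R$. By (c), $N$ then increases when the cell is lowered. The mean increase per cell is at least $c(n_\mu/R)^2\Delta/R$, and there are at least $cRV$ cells. The total is at least $cV\Delta(n_\mu/\mu)^2$. This is the lower bound in (\ref{main}), and the proof is complete.

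The result fits the picture of a vibrational instability proposed by Gurevich, Parshin and Schober~\cite{GPS,PSG}. They argued that weak interaction makes the distribution of $\omega^2$ flat near zero, and that anharmonicity and static forces then build the left wing of the peak. Equation (\ref{main}) shows that $P(E)$ near zero lies between positive constants at any coupling. It also shows that the resulting slope of $\tilde g$ saturates at $M\rho v^2/\Lambda^2$, up to constant factors, as the coupling grows. The narrow-band case (\ref{narrow}) may be relevant to the nearly dispersionless band that has been associated with the boson peak~\cite{HT,BC}.

The limits of the result should be stated. The model is harmonic and contains unstable modes, whose anharmonic stabilization we have not treated. The interaction is static and has no hard core, and its angular factors are independent rather than those of elastic tensors. The mean free path is that of the golden rule. Finally, our constants are not evaluated, so the empirical ratio $1.5$ is not derived.

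To conclude, the level-repulsion limit on the DOS of quasilocal modes, previously an estimate, has been proved in three dimensions for an arbitrary bare spectrum and shown to be sharp in order. It places the boson peak below a fixed multiple of the Ioffe-Regel frequency. The two frequencies coincide asymptotically for a narrow band broadened by the interaction. For a broad rising band the harmonic interaction gives the linear DOS on both sides of the bare crossover, so an additional mechanism is needed to form the peak there.

\begin{thebibliography}{99}
\bibitem{LB} E. Lerner and E. Bouchbinder, arXiv:2605.04986.
\bibitem{RS} P. Rasmussen and S. S. S{\o}rensen, arXiv:2609.39541.
\bibitem{PL} D. A. Parshin and C. Laermans, Phys. Rev. B {\bf 63}, 132203 (2001); arXiv:cond-mat/0007462.
\bibitem{Ruffle} B. Ruffl\'e, G. Guimbreti\`ere, E. Courtens, R. Vacher, and G. Monaco, Phys. Rev. Lett. {\bf 96}, 045502 (2006).
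\bibitem{ST} H. Shintani and H. Tanaka, Nat. Mater. {\bf 7}, 870 (2008).
\bibitem{GPP} V. L. Gurevich, D. A. Parshin, J. Pelous, and H. R. Schober, Phys. Rev. B {\bf 48}, 16318 (1993).
\bibitem{BGGP} U. Buchenau, Yu. M. Galperin, V. L. Gurevich, D. A. Parshin, M. A. Ramos, and H. R. Schober, Phys. Rev. B {\bf 46}, 2798 (1992).
\bibitem{YL} C. C. Yu and A. J. Leggett, Comments Condens. Matter Phys. {\bf 14}, 231 (1988).
\bibitem{Lev} L. S. Levitov, Europhys. Lett. {\bf 9}, 83 (1989).
\bibitem{SRS} W. Schirmacher, G. Ruocco, and T. Scopigno, Phys. Rev. Lett. {\bf 98}, 025501 (2007).
\bibitem{CB} D. A. Conyuh and Y. M. Beltukov, Phys. Rev. B {\bf 103}, 104204 (2021).
\bibitem{GPS} V. L. Gurevich, D. A. Parshin, and H. R. Schober, Phys. Rev. B {\bf 67}, 094203 (2003).
\bibitem{PSG} D. A. Parshin, H. R. Schober, and V. L. Gurevich, Phys. Rev. B {\bf 76}, 064206 (2007).
\bibitem{RUZ} C. Rainone, P. Urbani, F. Zamponi, E. Lerner, and E. Bouchbinder, arXiv:2010.11180.
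\bibitem{W} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{APSSS} M. Aizenman, R. Peled, J. Schenker, M. Shamis, and S. Sodin, Commun. Contemp. Math. {\bf 19}, 1750028 (2017).
\bibitem{CiB} P. Cizeau and J.-P. Bouchaud, Phys. Rev. E {\bf 50}, 1810 (1994).
\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, 2017), Chap.~4.
\bibitem{Hay} E. V. Haynsworth, Linear Algebra Appl. {\bf 1}, 73 (1968).
\bibitem{HT} Y.-C. Hu and H. Tanaka, Nat. Phys. {\bf 18}, 669 (2022).
\bibitem{BC} M. Baggioli and B. Cui, arXiv:2606.01593.
\end{thebibliography}
\end{document}
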